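\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\title{Deformations of glued $G_{2}$-manifolds via periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\codim}{codim}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\tv}{\tilde\varphi}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\gtstr}{$G_{2}$-structure}
\newcommand{\gtmfd}{$G_{2}$-manifold}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
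\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Nordstr\"om's theorem that gluing matching pairs of
asymptotically cylindrical \gtmfd s is a local diffeomorphism from a smooth
moduli space of gluing data to the moduli space of torsion-free \gtstr s on
the resulting compact manifold $M$. We use cohomological coordinates on the
moduli spaces of the two halves in which the matching condition is linear.
No gluing of harmonic forms is needed, and $b^{1}(M)$ is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

A \gtmfd{} is a $7$-manifold carrying a torsion-free \gtstr, a closed
$3$-form that determines a metric with holonomy in the exceptional group
$G_{2}$. The first compact examples with full holonomy are due to Joyce
\cite{joyce96}, who also showed that the cohomology class of the $3$-form is a
local coordinate on the moduli space $\calm$ of such structures.

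Kovalev \cite{kovalev03} obtained further compact examples $M$ by joining two
asymptotically cylindrical \gtmfd s $M_{\pm}$, with a common cross-section $X$,
along a neck of large length $2L$. Nordstr\"om constructed smooth moduli spaces
$\calm_{\pm}$ for the halves in \cite{jn1}. In \cite[Theorem 2.3]{jn2} (see
also the thesis \cite{jnthesis}) he proved that the gluing data have a smooth
moduli space $\calg$, and that gluing defines a local diffeomorphism
\[ Y : \calg \to \calm . \]
We give a simpler proof of this result, which is theorem \ref{mainthm} below.

The proof in \cite{jn2} represents tangent vectors by bounded harmonic
$3$-forms, and rests on a gluing theorem for such forms. A separate step shows
that the matching pairs form a manifold, using that the boundary maps on
$\calm_{\pm}$ are submersions onto their images and that the images meet in a
manifold. The details there are written for $b^{1}(M) = 0$. The general case
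is also of use: Talbot \cite{talbot17} applies the theorem to products with a
circle in order to study glued Calabi--Yau $3$-folds.

Our main observation is that the matching condition can be made linear. Let
$\omega$ be the K\"ahler form at infinity of a torsion-free \gtstr{}
$\varphi_{\pm}$. The class $[\varphi_{\pm}]$, together with the pairings of
$[\omega]^{2}$ with a fixed space of primitive $(1,1)$-classes, gives local
coordinates on $\calm_{\pm}$, and in these coordinates the matching pairs form
a vector subspace. The class of the glued form is computed from its periods by
Stokes' theorem, and its derivative can then be read off from the type
decomposition of $H^{2}(X)$. The three summands correspond to stretching the
neck, twisting the neck, and varying the K\"ahler class. The inverse function
theorem now shows both that $\calg$ is a manifold and that $Y$ is a local
diffeomorphism. This replaces the two steps described above, and $b^{1}(M) > 0$
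needs no separate treatment.

As in \cite{jn2}, we take as given Joyce's theorem, Kovalev's existence theorem
(which defines $Y$), and the theory of a single asymptotically cylindrical
\gtmfd{} from \cite{jn1}. We also keep several ideas from \cite{jn2}: passing
from $\calm$ to $H^{3}(M)$, letting the term linear in $L$ dominate, the path
lifting in proposition \ref{invprop}, and the absorption of automorphisms of
$X$ in lemma \ref{slicelem}. The corresponding arguments are given in full.
We do not revisit the partial compactification of $\calm$ discussed
in~\cite{jn2}.

Section \ref{setupsec} fixes notation and states the theorem.
Section \ref{toposec} contains the cohomological computations, and section
\ref{proofsec} introduces the coordinates and completes the proof.

\section{Setup}
\label{setupsec}

\subsection{Preliminaries}

We follow the conventions of \cite{jn1,jn2}, and refer to \cite{joyce00} for
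background. Homology and cohomology have real coefficients. For a compact
\gtmfd{} $M$, let $\calm$ be the space of torsion-free \gtstr s modulo
diffeomorphisms isotopic to the identity.

\begin{thm}[{\cite[Theorem 10.4.4]{joyce00}}]
\label{joycethm}
$\calm$ is a smooth manifold, and taking cohomology classes is a local
diffeomorphism $\pi_{H} : \calm \to H^{3}(M)$.
\end{thm}

A Calabi--Yau structure on a compact connected manifold $X^{6}$ is a
torsion-free $SU(3)$-structure $(\Omega,\omega)$. Here $\omega$ is the K\"ahler
form and $\Omega$ is the real part of the holomorphic volume form. It
determines a cylindrical torsion-free \gtstr{} $\Omega + dt \wedge \omega$ on
$X \times \bbr$, whose Hodge dual restricts to $\frac12\omega^{2}$ on $X$.
We use the pointwise identities
\begin{equation}
\label{su3eq}
\Omega \wedge \omega = 0, \qquad
\tfrac14 \Omega \wedge {*\Omega} = \tfrac16 \omega^{3}, \qquad
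(\xi \hook \Omega) \wedge \Omega = \xi^{\flat} \wedge \omega^{2}
\quad (\xi \in TX).
\end{equation}
By the first two, a tangent $(\sigma,\tau)$ to a curve of $SU(3)$-structures
through $(\Omega,\omega)$ satisfies
\begin{equation}
\label{lineq}
\tau \wedge \Omega = -\sigma \wedge \omega, \qquad
\tau \wedge \omega^{2} = \sigma \wedge {*\Omega} .
\end{equation}

Let $M_{+}$ and $M_{-}$ be connected oriented $7$-manifolds, each with a single
end $X \times [0,\infty)$, inducing opposite orientations on $X$. Write $t$ for
the coordinate along either end, extended to be negative elsewhere. A \gtstr{}
on $M_{\pm}$ is \emph{exponentially asymptotically cylindrical} (EAC) if it
converges to a cylindrical one, with all derivatives, at some exponential rate.
A diffeomorphism is EAC if it converges in the same sense to a map
$(p,t) \mapsto (\Xi(p), t+h)$, and we call $(\Xi,h)$ its limit. Spaces of such
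objects are topologised as in \cite{jn1}, by the limit and by exponentially
weighted norms of the remainder. Local arguments take place at a fixed,
sufficiently small rate.

Let $\calx_{\pm}$ be the space of torsion-free EAC \gtstr s on $M_{\pm}$, let
$\cald_{\pm}$ be the identity component of the group of EAC diffeomorphisms,
and put $\calm_{\pm} = \calx_{\pm}/\cald_{\pm}$. We write the limit of
$\varphi_{\pm} \in \calx_{\pm}$ as $\Omega \pm dt \wedge \omega$, and call the
Calabi--Yau structure $(\Omega,\omega)$ its \emph{boundary value}.

\begin{thm}[{\cite[Theorem 3.2 and Proposition 3.5]{jn1}}]
\label{eacthm}
$\calm_{\pm}$ is a smooth manifold of dimension
$b^{4}(M_{\pm}) + \frac12 b^{3}(X) - b^{1}(M_{\pm}) - 1$, and
$\varphi_{\pm} \mapsto ([\varphi_{\pm}],[\omega])$ is an immersion
$\calm_{\pm} \to H^{3}(M_{\pm}) \times H^{2}(X)$.
\end{thm}

\subsection{Gluing construction}

\begin{defn}
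A pair $x = (\varphi_{+},\varphi_{-}) \in \calx_{+} \times \calx_{-}$
\emph{matches} if its two boundary values are equal. The space of matching
pairs is denoted by $\calx_{y}$.
\end{defn}

Joining the truncations $M_{\pm}(L) = \{t \leq L\}$ along their boundaries gives
a closed manifold $M(L)$. By stretching the neck we identify all of these with
one manifold $M$. If $x \in \calx_{y}$ then, on the end, $\varphi_{\pm}$ differs
from its limit by the exterior derivative of an exponentially decaying form.
Cutting this off gives a decaying $2$-form $\eta_{\pm}$, supported in
$t \geq L-2$, such that
\[ \varphi_{\pm} + d\eta_{\pm} = \Omega \pm dt \wedge \omega
\quad \text{for } t \geq L-1 . \]
The two forms $\varphi_{\pm} + d\eta_{\pm}$ join to a closed $3$-form $\tv(x,L)$
on $M(L)$. The gluing map is defined by Kovalev's existence theorem, which we
state in the form used in \cite[\S 2]{jn2}.

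\begin{thm}[{\cite[\S 5]{kovalev03}}]
There is an upper semi-continuous function $L_{0} : \calx_{y} \to \bbr^{+}$
such that, on the open set $G_{0} = \{(x,L) : L > L_{0}(x)\}$, the form
$\tv(x,L)$ has a small exact perturbation which is a torsion-free \gtstr,
unique up to isotopy. Its class defines a continuous map $Y : G_{0} \to \calm$.
\end{thm}

We will only use that $Y$ is continuous and that $\pi_{H}Y(x,L) = [\tv(x,L)]$.

\subsection{Statement of results}

Say that $\phi = (\phi_{+},\phi_{-}) \in \cald_{+} \times \cald_{-}$, with limits
$(\Xi_{\pm},h_{\pm})$, \emph{matches} if $\Xi_{+} = \Xi_{-}$. Let $\cald_{y}$ be
the identity component of the group of matching pairs of diffeomorphisms.
Choose metrics on $M_{\pm}$ that equal the same product metric on the ends.
A matching pair near the identity is then $(\exp W_{+}, \exp W_{-})$ for vector
fields $W_{\pm}$ whose limits have the same component along $X$, and scaling
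$W_{\pm}$ joins it to the identity. Hence $\cald_{y}$ is open and closed in the
group of matching pairs, and is connected by piecewise smooth paths. It acts on
$\calx_{y} \times \bbr$ by
\[ \phi^{*}(\varphi_{+},\varphi_{-},L) =
\bigl(\phi_{+}^{*}\varphi_{+},\, \phi_{-}^{*}\varphi_{-},\,
L - \tfrac12(h_{+}+h_{-})\bigr) . \]

\begin{defn}
Let $\calz = (\calx_{y} \times \bbr)/\cald_{y}$. The \emph{moduli space of gluing
data} is the image $\calg_{0}$ of $G_{0}$, an open subset of $\calz$.
\end{defn}

\begin{thm}
\label{mainthm}
Let $M$ be obtained by gluing a matching pair of EAC \gtmfd s. Then
$\calg_{0}$ is a smooth manifold, and $Y$ descends to a smooth map
$\calg_{0} \to \calm$. There is an upper semi-continuous function
$L_{1} \geq L_{0}$ on $\calx_{y}$ such that, on the open submanifold
$\calg = \{[x,L] : L > L_{1}(x)\}$, the map $Y : \calg \to \calm$ is a local
diffeomorphism.
\end{thm}

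The charts of $\calg_{0}$ are restrictions of the maps \eqref{sliceeq} below.
When $b^{1}(M) = 0$ they are the charts used in \cite{jn2}.

\section{Gluing and topology}
\label{toposec}

\subsection{Topology of the connected sum}

Let $A^{m}_{\pm}$ be the image of the restriction map
$j_{\pm}^{*} : H^{m}(M_{\pm}) \to H^{m}(X)$, and put
\[ V = \{ (a_{+},a_{-}) \in H^{3}(M_{+}) \times H^{3}(M_{-}) :
j_{+}^{*}a_{+} = j_{-}^{*}a_{-} \} . \]
If $i^{*}$ denotes restriction to the two halves, the Mayer--Vietoris sequence
gives an exact sequence
\begin{equation}
\label{mveq}
0 \longrightarrow H^{2}(X)/(A^{2}_{+} + A^{2}_{-})
\stackrel{\delta}{\longrightarrow} H^{3}(M)
\stackrel{i^{*}}{\longrightarrow} V \longrightarrow 0 .
\end{equation}
By Poincar\'e--Lefschetz duality $A^{6-m}_{\pm}$ is the annihilator of
$A^{m}_{\pm}$ under the cup product, so $\dim A^{3}_{\pm} = \frac12 b^{3}(X)$.
Also $b^{4}(M_{\pm}) = \dim H^{3}_{cpt}(M_{\pm})$. The exact sequence
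\[ 0 \to H^{2}(X)/A^{2}_{\pm} \to H^{3}_{cpt}(M_{\pm}) \to H^{3}(M_{\pm})
\to A^{3}_{\pm} \to 0 \]
therefore turns the formula in theorem \ref{eacthm} into
\begin{equation}
\label{dimeq}
\dim \calm_{\pm} = b^{3}(M_{\pm}) + \codim A^{2}_{\pm} - b^{1}(M_{\pm}) - 1 .
\end{equation}

\subsection{Gluing and periods}

Any class in $H_{3}(M)$ is represented by a cycle $Z = Z_{+} + Z_{-}$, where
$Z_{\pm}$ is a smooth singular chain in $M_{\pm}(0)$ and
$\partial Z_{\pm} = \pm\Sigma$ for a $2$-cycle $\Sigma$ in $X$. The map $\delta$
is given by $\langle \delta\alpha, Z \rangle = \int_{\Sigma}\alpha$. Put
$Z_{\pm}(T) = Z_{\pm} \pm [0,T] \times \Sigma$, so that $Z_{+}(L) + Z_{-}(L)$
represents the same class in $M(L)$. The \emph{renormalised period}
\[ \Pi_{\pm}(\varphi_{\pm}) = \lim_{T \to \infty}
\Bigl( \int_{Z_{\pm}(T)} \varphi_{\pm} - T \int_{\Sigma} \omega \Bigr) \]
exists by exponential convergence, and is a continuous linear function of the
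form $\varphi_{\pm}$. Adding $d\eta_{\pm}$ to $\varphi_{\pm}$ does not change the
limit, by Stokes' theorem, and it makes the bracket constant for $T \geq L$. So
\begin{equation}
\label{periodeq}
\langle [\tv(x,L)], Z \rangle =
\Pi_{+}(\varphi_{+}) + \Pi_{-}(\varphi_{-}) + 2L \int_{\Sigma} \omega .
\end{equation}
The right-hand side is affine in $L$. It therefore extends $\pi_{H} \circ Y$ to
a continuous map $Y_{H} : \calx_{y} \times \bbr \to H^{3}(M)$, which satisfies
\begin{equation}
\label{affineeq}
Y_{H}(x,L) = Y_{H}(x,0) + 2L\,\delta[\omega], \qquad
i^{*}Y_{H}(x,L) = ([\varphi_{+}],[\varphi_{-}]) .
\end{equation}

Fix a cut-off function $\rho(t)$ that vanishes for $t \leq 0$ and equals $1$
for $t \geq 1$. For a vector field $c$ on $X$, define the \emph{twist}
$\theta_{c} \in \cald_{+}$ to be the time-one flow of $\rho c$. Its limit is
$(\exp c, 0)$, where $\exp c$ is the time-one flow of $c$.

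\begin{prop}
\label{fluxprop}
$Y_{H}$ is $\cald_{y}$-invariant, so descends to $\calz$. If $c$ preserves the
boundary value $(\Omega,\omega)$ of $(\varphi_{+},\varphi_{-}) \in \calx_{y}$
then
\begin{equation}
\label{twisteq}
Y_{H}(\theta_{c}^{*}\varphi_{+},\varphi_{-},L) =
Y_{H}(\varphi_{+},\varphi_{-},L) + \delta[c \hook \Omega] .
\end{equation}
\end{prop}

\begin{proof}
This is the usual flux computation. Let $\phi_{r}$, $r \in [0,1]$, be a
piecewise smooth path in $\cald_{\pm}$ starting at the identity, with limits
$(\Xi_{r},h_{r})$. It is generated by vector fields $W_{r}$ asymptotic to
$\xi_{r} + \dot h_{r}\partial_{t}$, where $\xi_{r}$ generates $\Xi_{r}$. By
Cartan's formula $\phi_{1}^{*}\varphi_{\pm} - \varphi_{\pm} = d\beta$ for
$\beta = \int_{0}^{1} \phi_{r}^{*}(W_{r} \hook \varphi_{\pm})\,dr$. As
$T \to \infty$, the restriction of $\beta$ to $\{t = T\}$ tends to
$\int_{0}^{1} \Xi_{r}^{*}(\xi_{r} \hook \Omega \pm \dot h_{r}\omega)\,dr$. Since
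$\int_{\Sigma}\Xi_{r}^{*}\omega = \int_{\Sigma}\omega$, Stokes' theorem gives
\[ \Pi_{\pm}(\phi_{1}^{*}\varphi_{\pm}) - \Pi_{\pm}(\varphi_{\pm}) =
h_{1} \int_{\Sigma}\omega \;\pm\;
\int_{\Sigma}\int_{0}^{1} \Xi_{r}^{*}(\xi_{r} \hook \Omega)\,dr . \]
Substitute this in \eqref{periodeq}. For a path in $\cald_{y}$ the two double
integrals cancel, and the remaining term $(h_{+}+h_{-})\int_{\Sigma}\omega$ is
cancelled by the change in $L$. For the path $\theta_{rc}$ in $\cald_{+}$ the
right-hand side is $\int_{\Sigma} c \hook \Omega$.
\end{proof}

\subsection{Cohomology of the cross-section}
\label{crosssub}

Fix $x = (\varphi_{+},\varphi_{-}) \in \calx_{y}$ with boundary value
$(\Omega,\omega)$, and identify classes on $X$ with their harmonic
representatives. Let $\frt$ be the space of parallel vector fields on $X$. It
has dimension $b^{1}(X)$, and $\omega$ is a symplectic form on it. Since
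harmonic $(2,0)$-forms on $X$ are parallel, the type decomposition reads
\[ H^{2}(X) = \bbr\omega \oplus (\frt \hook \Omega) \oplus P , \]
where $P$ consists of the primitive $(1,1)$-classes. If
$\alpha = \lambda\omega + \xi \hook \Omega + \alpha_{P}$ then \eqref{su3eq} gives
\begin{equation}
\label{testeq}
\alpha \wedge \omega^{2} = \lambda\omega^{3}, \qquad
\alpha \wedge \Omega = \xi^{\flat} \wedge \omega^{2} .
\end{equation}
In particular, a class lies in $P$ exactly when its cup products with
$[\omega]^{2}$ and $[\Omega]$ vanish.

\begin{prop}[{\cite[\S 5]{jn1}}]
Each parallel vector field on $M_{\pm}$ is exponentially asymptotic to an
element of $\frt$. The limits form a subspace $\frt_{\pm}$ with
$\dim \frt_{\pm} = b^{1}(M_{\pm}) = \frac12 b^{1}(X)$.
\end{prop}

Let $P_{\pm}$ be the $L^{2}$-orthogonal complement of $A^{2}_{\pm} \cap P$ in
$P$, and put $P_{d} = P_{+} \cap P_{-}$. Choose a complement $C$ to
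$\frt_{+} + \frt_{-}$ in $\frt$.

\begin{lem}
\label{splitlem}
$A^{2}_{\pm} = (\frt_{\pm} \hook \Omega) \oplus (A^{2}_{\pm} \cap P)$.
Consequently
\begin{enumerate}
\item[(i)] $\dim \calm_{\pm} = b^{3}(M_{\pm}) + \dim P_{\pm}$;
\item[(ii)] $\delta$ maps $P_{d} \oplus (C \hook \Omega) \oplus \bbr\omega$
isomorphically onto $\ker i^{*}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be a parallel vector field on $M_{\pm}$, with limit
$\zeta \in \frt_{\pm}$. The forms $W \hook \varphi_{\pm}$,
$W^{\flat} \wedge \varphi_{\pm}$ and $*\varphi_{\pm}$ are parallel, hence closed.
Therefore $\zeta \hook \Omega \in A^{2}_{\pm}$, while
$\zeta^{\flat} \wedge \Omega$ and $\omega^{2}$ lie in $A^{4}_{\pm}$.

Any $\alpha = \lambda\omega + \xi \hook \Omega + \alpha_{P} \in A^{2}_{\pm}$
annihilates the last two classes. By \eqref{testeq} this says that
$\lambda = 0$ and that $\omega(\zeta,\xi) = 0$ for all $\zeta \in \frt_{\pm}$.
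Taking $\alpha \in \frt_{\pm} \hook \Omega$ shows that $\frt_{\pm}$ is isotropic,
and so Lagrangian by its dimension. For general $\alpha \in A^{2}_{\pm}$ it
follows that $\xi \in \frt_{\pm}$, which proves the splitting.

Now $\codim A^{2}_{\pm} = 1 + b^{1}(M_{\pm}) + \dim P_{\pm}$, so (i) follows from
\eqref{dimeq}. The space in (ii) is a complement to $A^{2}_{+} + A^{2}_{-}$, so
(ii) follows from \eqref{mveq}.
\end{proof}

\section{The gluing map}
\label{proofsec}

\subsection{Diffeomorphism invariance}

The invariance of $Y_{H}$ passes to $Y$ by the lifting argument of
\cite[\S 4.1]{jn2}.

\begin{prop}
\label{invprop}
$Y$ descends to a continuous map $\calg_{0} \to \calm$.
\end{prop}

\begin{proof}
Suppose that $(x,L)$ and $\phi^{*}(x,L)$ both lie in $G_{0}$, and join the
identity to $\phi$ by a path $\phi_{r}$ in $\cald_{y}$. Since $L_{0}$ is bounded
above on compact sets, the path $\phi_{r}^{*}(x,L+K)$ stays in $G_{0}$ when $K$
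is large. Its image under $Y$ lies in a fibre of $\pi_{H}$, so is constant.
Thus $Y(x,L+r)$ and $Y(\phi^{*}(x,L+r))$, for $r \in [0,K]$, are lifts of the
same path in $H^{3}(M)$ that agree at $r = K$. Hence they agree at $r = 0$.
\end{proof}

\subsection{Deformations of EAC $G_{2}$-manifolds}

We return to the fixed pair $x$ and the notation of subsection \ref{crosssub}.
The charts in theorem \ref{eacthm} come from the following slice theorem.

\begin{thm}[{\cite[Theorem 3.3, \S 4 and \S 6]{jn1}}]
\label{slicethm}
There are finite-dimensional manifolds $\calq \ni (\Omega,\omega)$ of
Calabi--Yau structures and $\calr_{\pm} \ni \varphi_{\pm}$ of torsion-free EAC
\gtstr s, called pre-moduli spaces, with the following properties.
\begin{enumerate}
\item[(i)] $\calr_{\pm} \to \calm_{\pm}$ is a diffeomorphism onto an open set,
the boundary value is a smooth map $B_{\pm} : \calr_{\pm} \to \calq$, and taking
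classes is an immersion $\calq \to H^{3}(X) \times H^{2}(X)$.
\item[(ii)] The map $\calr_{\pm} \times \cald_{\pm} \to \calx_{\pm}$,
$(\psi,\phi) \mapsto \phi^{*}\psi$, takes neighbourhoods of
$(\varphi_{\pm},\id)$ to neighbourhoods of $\varphi_{\pm}$.
\item[(iii)] All elements of $\calr_{\pm}$ have the same stabiliser $I_{\pm}$
in $\cald_{\pm}$, and all elements of $\calq$ have the same stabiliser $I_{X}$
in $\mathrm{Diff}_{0}(X)$. These are compact Lie groups.
\end{enumerate}
\end{thm}

We shrink $\calq$ and $\calr_{\pm}$ whenever convenient. The flow of a parallel
vector field preserves all parallel forms, so $I_{\pm}$ contains the flows of
the parallel vector fields on $M_{\pm}$. By Bochner's theorem the Lie algebra
of $I_{X}$ is the abelian algebra $\frt$.

\subsection{A linear coordinate chart}

Keeping $P$ and its inner product fixed, define $\kappa : \calq \to P$ by
\[ \langle \kappa(\Omega',\omega'), \alpha \rangle_{L^{2}} =
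-\tfrac12 \int_{X} \omega'^{2} \wedge \alpha
\qquad \text{for all } \alpha \in P . \]

\begin{lem}
\label{kappalem}
If $(\sigma,\tau) \in T_{(\Omega,\omega)}\calq$ and $[\sigma] = 0$, then
$D\kappa(\sigma,\tau) = [\tau]$.
\end{lem}

\begin{proof}
Since $*\alpha = -\omega \wedge \alpha$ for $\alpha \in P$, the derivative
$D\kappa(\sigma,\tau)$ is the $P$-component of $[\tau]$. By \eqref{lineq} the
cup products of $[\tau]$ with $[\Omega]$ and $[\omega]^{2}$ vanish, so
$[\tau] \in P$.
\end{proof}

Thus $([\Omega'],\kappa) : \calq \to H^{3}(X) \times P$ is an immersion at
$(\Omega,\omega)$, and we may assume that it is injective. Let
$\calr_{y} = \calx_{y} \cap (\calr_{+} \times \calr_{-})$.

\begin{prop}
\label{chartprop}
The functions $a_{\pm} = [\psi_{\pm}]$ and $k_{\pm} = \kappa(B_{\pm}\psi_{\pm})$
of $\psi_{\pm} \in \calr_{\pm}$ identify $\calr_{\pm}$ with an open subset of
$H^{3}(M_{\pm}) \times P_{\pm}$. In these coordinates $\calr_{y}$ is defined by
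the linear equations
\[ j_{+}^{*}a_{+} = j_{-}^{*}a_{-}, \qquad k_{+} = k_{-} . \]
It is therefore a submanifold, with coordinates $(a,k) \in V \times P_{d}$.
\end{prop}

\begin{proof}
If $B_{\pm}\psi_{\pm} = (\Omega',\omega')$ then
$\frac12[\omega']^{2} = j_{\pm}^{*}[*_{\psi_{\pm}}\psi_{\pm}]$ annihilates
$A^{2}_{\pm}$, so $k_{\pm} \in P_{\pm}$. Suppose that the derivatives of
$a_{\pm}$ and $k_{\pm}$ vanish on a tangent vector at $\varphi_{\pm}$, and let
$(\sigma,\tau)$ be its image under $DB_{\pm}$. Then $[\sigma] = 0$, because
$[\Omega'] = j_{\pm}^{*}a_{\pm}$, and so $[\tau] = 0$ by lemma \ref{kappalem}.
The vector is then zero by theorem \ref{eacthm}. The dimensions agree by lemma
\ref{splitlem}(i), so $(a_{\pm},k_{\pm})$ are coordinates near $\varphi_{\pm}$.
Finally, the equations say that $B_{+}\psi_{+}$ and $B_{-}\psi_{-}$ have the
same image under the injective map $([\Omega'],\kappa)$.
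\end{proof}

Let $S = \calr_{y} \times C$, with centre $o = (x,0)$. By theorem
\ref{slicethm}(iii) twisting by $c \in C$ does not change the boundary value of
any element of $\calr_{+}$, so we can define a continuous map
\begin{equation}
\label{sliceeq}
s : S \times \bbr \to \calz, \quad
(\psi_{+},\psi_{-},c,L) \mapsto [\theta_{c}^{*}\psi_{+},\psi_{-},L] .
\end{equation}

\begin{lem}
\label{slicelem}
Every $x' \in \calx_{y}$ near $x$ equals
$\chi^{*}(\theta_{c}^{*}\psi_{+},\psi_{-})$ for some
$(\psi_{+},\psi_{-},c) \in S$ near $o$ and some $\chi \in \cald_{y}$ near the
identity.
\end{lem}

\begin{proof}
Write $x' = (\phi_{+}^{*}\psi_{+},\phi_{-}^{*}\psi_{-})$ using theorem
\ref{slicethm}(ii), and let $(\Xi_{\pm},h_{\pm})$ be the limit of $\phi_{\pm}$.
Then $\Xi_{+}^{*}B_{+}\psi_{+} = \Xi_{-}^{*}B_{-}\psi_{-}$. The elements
$B_{\pm}\psi_{\pm}$ of $\calq$ thus have the same cohomology classes, and so
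are equal. Hence $(\psi_{+},\psi_{-}) \in \calr_{y}$ and
$\Xi_{+}\Xi_{-}^{-1} \in I_{X}$. Since it is near the identity,
\[ \Xi_{+}\Xi_{-}^{-1} = \exp(\xi_{+} + c + \xi_{-}) \]
for some small $\xi_{\pm} \in \frt_{\pm}$ and $c \in C$. Let
$g_{\pm} \in I_{\pm}$ be the time-one flow of the parallel vector field with
limit $\xi_{\pm}$. The pair
$\chi = (\theta_{c}^{-1}g_{+}^{-1}\phi_{+},\, g_{-}\phi_{-})$ matches and is near
the identity, so lies in $\cald_{y}$. It has the required property because
$g_{\pm}$ fixes $\psi_{\pm}$.
\end{proof}

\subsection{The derivative of the gluing map}

Let $F = Y_{H} \circ s$. By \eqref{affineeq} and \eqref{twisteq},
\begin{equation}
\label{feq}
F(a,k,c,L) = Y_{H}(\psi_{+},\psi_{-},0) + \delta[c \hook \Omega']
+ 2L\,\delta[\omega'] ,
\end{equation}
where $(\psi_{+},\psi_{-}) \in \calr_{y}$ has coordinates $(a,k)$ and boundary
value $(\Omega',\omega')$. This is a smooth map $S \times \bbr \to H^{3}(M)$,
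since the renormalised periods are continuous and linear.

\begin{prop}
\label{derprop}
There are a neighbourhood $S'$ of $o$ and $\ell > 0$ such that $DF$ is
invertible on $S' \times (\ell,\infty)$.
\end{prop}

\begin{proof}
We have $i^{*}F = a$. By \eqref{mveq} it is therefore enough that the partial
derivative with respect to $(k,c,L)$ be an isomorphism
$P_{d} \oplus C \oplus \bbr \to \ker i^{*}$. Its value on
$(\dot k/2L,\, \dot c,\, \dot L/2)$ is
\[ \delta\Bigl( \frac{\partial[\omega']}{\partial k}\,\dot k
+ [\dot c \hook \Omega'] + \dot L\,[\omega'] \Bigr) + O(|\dot k|/L) , \]
uniformly near $o$, because the first two terms of \eqref{feq} do not involve
$L$. Fixing $a$ fixes $[\Omega']$, so lemma \ref{kappalem} gives
$(\partial[\omega']/\partial k)\,\dot k = \dot k$ at $o$. As $(a,k,c) \to o$ and
$L \to \infty$, the displayed linear map therefore converges to
\[ (\dot k,\dot c,\dot L) \mapsto
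\delta(\dot k + \dot c \hook \Omega + \dot L\,\omega) . \]
This is an isomorphism by lemma \ref{splitlem}(ii), and invertibility is an
open condition.
\end{proof}

\begin{proof}[Proof of theorem \ref{mainthm}]
Let $L > \ell$. By the inverse function theorem, $F$ maps a neighbourhood $U$
of $(o,L)$ diffeomorphically onto an open subset of $H^{3}(M)$. By lemma
\ref{slicelem}, $s(U)$ contains an open neighbourhood $U'$ of $[x,L]$ in
$\calz$. Replace $U$ by $U \cap s^{-1}(U')$. Then $s : U \to U'$ is a
homeomorphism, because $(F|_{U})^{-1} \circ Y_{H}$ is a continuous inverse.

Translations of $L$ are homeomorphisms of $\calz$ that commute with $s$, so we
obtain such charts around every point of $\calz$. The coordinates in each chart
are smooth functions of a translate $[x',L] \mapsto Y_{H}(x',L+K)$ of $Y_{H}$.
By \eqref{feq}, every map of the form \eqref{sliceeq} is therefore smooth in
every chart. In particular the charts are compatible, and $Y_{H}$ is smooth.

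The Hausdorff property follows from the standard properness argument
(cf.\ Ebin \cite{ebin70}). Suppose that $(x_{n},L_{n}) \to (x,L)$ and
$\chi_{n}^{*}(x_{n},L_{n}) \to (x',L')$, with $\chi_{n} \in \cald_{y}$. As
$\calm_{\pm}$ is Hausdorff, $x' = \phi^{*}x$ for some
$\phi \in \cald_{+} \times \cald_{-}$. By theorem \ref{slicethm} we can write
$x_{n} = u_{n}^{*}\psi_{n}$ and $\chi_{n}^{*}x_{n} = (v_{n}\phi)^{*}\psi_{n}$,
with $\psi_{n} \in \calr_{+} \times \calr_{-}$ and $u_{n}, v_{n} \to \id$. Then
$u_{n}\chi_{n}(v_{n}\phi)^{-1}$ lies in the compact group $I_{+} \times I_{-}$,
so a subsequence of $\chi_{n}$ converges. Its limit lies in $\cald_{y}$ and
carries $(x,L)$ to $(x',L')$.

Thus $\calz$ and its open subset $\calg_{0}$ are smooth manifolds of dimension
$b^{3}(M)$. Since $F = Y_{H} \circ s$, lemma \ref{slicelem} and proposition
\ref{derprop} show that each $x \in \calx_{y}$ has a neighbourhood $N$ and a
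bound $\ell' > 0$ such that $DY_{H}$ is surjective, hence invertible, on the
image of $N \times (\ell',\infty)$. The infimum of these bounds, over all $N$,
is upper semi-continuous in $x$. Let $L_{1}(x)$ be the larger of this infimum
and $L_{0}(x)$. By proposition \ref{invprop} and theorem \ref{joycethm}, $Y$ is
locally the composition of $Y_{H}$ with a local inverse of $\pi_{H}$. So $Y$ is
smooth on $\calg_{0}$, and a local diffeomorphism on $\calg$.
\end{proof}

\begin{rmk}
As $\frt_{\pm}^{\flat} \subseteq A^{1}_{\pm}$ has dimension $b^{1}(M_{\pm})$,
restriction identifies $H^{1}(M_{\pm})$ with $\frt_{\pm}$. The Mayer--Vietoris
sequence then gives $\dim C = \dim(\frt_{+} \cap \frt_{-}) = b^{1}(M)$. The
twists are thus the $b^{1}(M)$ additional gluing parameters mentioned in
\cite[\S 2.3]{jn2}, and they are absent when $M$ has holonomy exactly $G_{2}$.
\end{rmk}

\begin{thebibliography}{9}

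\bibitem{ebin70}
D.~G. Ebin, \emph{The manifold of Riemannian metrics}, Global Analysis,
Proc. Sympos. Pure Math. XV, Amer. Math. Soc., 1970, 11--40.

\bibitem{joyce96}
D.~D. Joyce, \emph{Compact Riemannian $7$-manifolds with holonomy $G_{2}$. I},
J. Differential Geom. \textbf{43} (1996), 291--328.

\bibitem{joyce00}
D.~D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford University
Press, 2000.

\bibitem{kovalev03}
A.~Kovalev, \emph{Twisted connected sums and special Riemannian holonomy},
J. Reine Angew. Math. \textbf{565} (2003), 125--160.

\bibitem{jn1}
J.~Nordstr\"om, \emph{Deformations of asymptotically cylindrical
$G_{2}$-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{145} (2008),
311--348, arXiv:0705.4444.

\bibitem{jnthesis}
J.~Nordstr\"om, \emph{Deformations and gluing of asymptotically cylindrical
manifolds with exceptional holonomy}, PhD thesis, University of Cambridge,
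2008.

\bibitem{jn2}
J.~Nordstr\"om, \emph{Deformations of glued $G_{2}$-manifolds}, Comm. Anal.
Geom. \textbf{17} (2009), 481--503, arXiv:0809.4055.

\bibitem{talbot17}
T.~Talbot, \emph{Gluing and deformation of asymptotically cylindrical
Calabi--Yau manifolds in complex dimension three}, arXiv:1703.09201.

\end{thebibliography}

\end{document}
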